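\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\FM}{{\rm FM}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal bounds for the twisted Fourier-Mukai number of a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the maximal growth rate of the number of twisted Fourier-Mukai partners of a projective $K3$ surface, twisted or not, for every Picard number and every order of the twisting. In particular, a $K3$ surface of discriminant $\Delta$ has $O(\Delta^{10/11})$ twisted partners, and a twisted $K3$ surface has at most $(\Delta+\sqrt{\Delta})/2$. Both bounds are sharp.
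\end{abstract}

\section{Introduction}

Let $(S,\alpha)$ be a twisted $K3$ surface. We write $\FM^d(S,\alpha)$ for the set of isomorphism classes of twisted $K3$ surfaces $(S',\alpha')$ with $D^b(S',\alpha')\simeq D^b(S,\alpha)$ and ${\rm ord}(\alpha')=d$. The union over all $d$ is the set $\FM(S,\alpha)$ of twisted Fourier-Mukai (FM) partners. We omit $\alpha$ when it is trivial. The following is known about these finite sets.
\begin{itemize}
\item[(1)] Hosono-Lian-Oguiso-Yau \cite{HLOY} found a formula for $\#\FM^1(S)$.
\item[(2)] Ma \cite{Ma1} extended it to $\#\FM^d(S)$ for all $d$. For $\alpha\ne0$ he showed that a similar expression is an upper bound.
\item[(3)] By Ma \cite{Ma2} and Reinecke \cite{Re}, $\FM(S,\alpha)$ is the set of $0$-dimensional cusps of a modular variety.
\end{itemize}
Ma's formula is a sum of numbers of double cosets. It runs over the isotropic elements of a discriminant form and over the lattices in certain genera. It has been evaluated when $NS(S)$ has rank $1$, is $2$-elementary or contains a hyperbolic plane \cite{Ma1}, and for $d=1$ in some cases of rank $2$ (\cite{HLOY}, \cite{MS}). In general its size cannot be read off from it.

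In this paper we evaluate the sums over genera and double cosets, and then turn the formula into optimal numerical bounds. These depend only on $d$, the Picard number $\rho$ and the discriminant
\[
\Delta=|\det T(S,\alpha)|={\rm ord}(\alpha)^2\,|\det NS(S)|.
\]
Note that $\FM^d(S,\alpha)$ is empty unless $d^2|\Delta$. Put $\ell=\min\{\rho,22-\rho\}$ and
\begin{align*}
B_\rho(d,\Delta)&=\begin{cases}
\min\{d^{\ell},\ d^{\ell-2}\Delta^{1/\ell},\ \Delta/d\}&\rho\ne2,\\
\min\{d\sqrt\Delta,\ \Delta/d\}&\rho=2,
\end{cases}\\
B^{\rm tw}_\rho(d,\Delta)&=\begin{cases}
\min\{d^{\rho+1},\ \Delta/d\}&\rho\le10,\ \rho\ne2,\\
\min\{d^2\sqrt\Delta,\ \Delta^{3/2}/d^2\}&\rho=2,\\
B_\rho(d,\Delta)&\rho\ge11.
\end{cases}
\end{align*}

\begin{theorem}\label{main1}
For every $\eps>0$ we have, uniformly in $S$, $\alpha$ and $d$,
\[
\#\FM^d(S)\ll_\eps\Delta^\eps B_\rho(d,\Delta),\qquad
\#\FM^d(S,\alpha)\ll_\eps\Delta^\eps B^{\rm tw}_\rho(d,\Delta).
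\]
Up to the factor $\Delta^\eps$, both bounds are optimal in the whole range $1\le d\le\sqrt\Delta$. Namely, for all $1\le\rho\le20$ and all integers $k,n$ with $0\le2k\le n$, there is a $K3$ surface of Picard number $\rho$ with $\Delta\asymp3^n$ and $\#\FM^{3^k}(S)\gg B_\rho(3^k,\Delta)$. The same holds for twisted $K3$ surfaces and $B^{\rm tw}_\rho$.
\end{theorem}

\begin{corollary}\label{total}
For fixed $\rho$, the limit superior of $\log\#\FM/\log\Delta$ as $\Delta\to\infty$ is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&\rho=1&\rho=2&3\le\rho\le10&11\le\rho\le20\\ \hline
\text{$K3$ surfaces}&\frac12&\frac34&1-\frac1\rho&1-\frac1{22-\rho}\\
\text{twisted $K3$ surfaces}&\frac23&1&1-\frac1{\rho+2}&1-\frac1{22-\rho}
\end{array}
\]
Moreover $\#\FM(S)\ll\Delta^{1-1/\ell}$ for $5\le\rho\le17$. Hence $\#\FM(S)\ll\Delta^{10/11}$ for all $K3$ surfaces, and this order of magnitude is attained for $\rho=11$.
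\end{corollary}

For the class of all twisted $K3$ surfaces we also find the best constants.

\begin{theorem}\label{main2}
Let $(S,\alpha)$ be a twisted $K3$ surface.

$(1)$ We have
\[
\#\FM(S,\alpha)\le\frac{\Delta+\sqrt\Delta}{2}.
\]
Equality holds if and only if $(S,\alpha)$ has an untwisted partner, the discriminant form of $T(S,\alpha)$ is that of $U(2)^k$ for some $k\ge0$, and all Hodge isometries of $T(S,\alpha)$ act trivially on it.

$(2)$ If $\Delta$ exceeds an absolute constant, then $\#\FM(S,\alpha)\le\Delta/4$. The factor $1/4$ cannot be lowered.
\end{theorem}

For example, equality holds in (1) for the $K3$ cover of a very general Enriques surface, which has $528$ partners. We do not compute the absolute constant in (2).

The starting point of the proofs is Theorem \ref{formula}, which writes the count as a sum of class numbers divided by a class number. It comes from averaging over a genus, in the manner of Siegel and Kneser \cite{Kn}. The class numbers are computed by spinor norms, following Miranda-Morrison \cite{MM}; their theory was applied to twisted Mukai lattices in \cite{Re}. The main work is the estimate of the resulting local sums.

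Sect.2 contains the preliminaries. In Sect.3 we reduce the count to local data. Theorem \ref{main1} and Corollary \ref{total} are proved in Sect.4, and Theorem \ref{main2} in Sect.5.

\begin{notation*}
All $K3$ surfaces are complex and projective. Lattices, over $\Z$ or $\Z_p$, are non-degenerate. For an even lattice $L$ we put $q(z)=(z,z)/2$ and $D_L=L^\vee/L$. An element of $D_L$ is {\it isotropic\/} if $q$ is integral on it. The kernel of $O(L)\to O(D_L)$ is $O(L)_0$. A superscript $+$ selects the isometries preserving the orientation of maximal positive-definite subspaces. We write $m(L)$ for the greatest common divisor of $q(L)$, $L(n)$ for the scaling by $n$, $L_p=L\otimes\Z_p$, and $U$ for the hyperbolic plane. Root lattices are negative-definite, and $\A$ is the ring of finite adeles.

The numbers of divisors, prime divisors and odd prime divisors of $n$ are $\tau(n)$, $\omega(n)$ and $\omega'(n)$, and $\varphi$ is the Euler function. Implied constants depend at most on $\eps$.
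\end{notation*}

\section{Preliminaries}

\subsection{Even lattices}

An even $\Z_p$-lattice has a Jordan splitting $L=\bigoplus_aL^{(a)}(p^a)$ with $L^{(a)}$ unimodular. Each $L^{(a)}$ is diagonal or, for $p=2$, a sum of planes $U$ and $A_2$. The {\it exponents\/} of $L$ are the numbers $a$, repeated ${\rm rk}\,L^{(a)}$ times and listed in increasing order. Put $u(L)={\rm rk}\,L^{(0)}$, which is even if $p=2$.

Let $C(L)$ be the Clifford algebra of $(L,q)$. The argument for the next lemma is taken from \cite[\S2]{MP}.

\begin{lemma}\label{clifford}
The group $O(L)_0$ consists of the maps $z\mapsto(-1)^{\deg c}czc^{-1}$, where $c$ is a homogeneous unit of $C(L)$ normalizing $L_\Q$.
\end{lemma}

\begin{proof}
Embed $L$ primitively in an even unimodular lattice $\Lambda$ of even rank. Then $O(L)_0$ is the pointwise stabilizer of $L^\perp$ in $O(\Lambda)$. For $\Lambda$ the lemma is the graded Skolem-Noether theorem \cite[Ch.~IV]{Ks}. A unit $c\in C(\Lambda)$ inducing an element of $O(L)_0$ is a scalar times a product of vectors of $L_\Q$. Hence $c^{\pm1}\in C(L_\Q)\cap C(\Lambda)=C(L)$. Conversely, the maps in the statement fix $L^\perp$ and preserve $\Lambda=\Lambda_\Q\cap C(\Lambda)$.
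\end{proof}

Let $\theta=(\det,\text{spinor norm})$, normalized so that the reflection in $z$ has image $(-1,q(z))$. In Lemma \ref{clifford} its value is $((-1)^{\deg c},cc^t)$, where $t$ reverses products. Set
\[
\Gamma_p=\{\pm1\}\times\Z_p^\times/(\Z_p^\times)^2,\qquad\Sigma(L)=\theta(O(L)_0).
\]
The lemma shows that $\Sigma(L)\subset\Gamma_p$, and that $\Sigma(L')\subset\Sigma(L)$ for every sublattice $L'\subset L$. Put $e(L)=[\Gamma_p:\Sigma(L)]$. Let $e^+(L)$ be the corresponding index for the subgroups of determinant $1$.

\begin{lemma}[cf.~\cite{MM}]\label{spinor}
$(1)$ If $p|m(L)$, every element of $\Sigma(L)$ has the form $(1,a)$ with $a\equiv1\bmod m(L)$.

$(2)$ If $u(L)\ge2$, then $e(L)=1$. For odd $p$ and $u(L)=0,1$ we have $e(L)=4,2$ respectively.

$(3)$ Let $p=2$, and let $L$ have rank at least $3$ and exponents $b_1\le b_2\le\cdots$. If $b_2\le2$, then $e^+(L)\le2$. If $b_3\le1$, or if $b_1\le1$ and $2|m(L)$, then $e^+(L)=1$.
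\end{lemma}

\begin{proof}
(1) Modulo $m(L)$, the algebra $C(L)$ is an exterior algebra. So $c$ is even, and $cc^t$ is congruent to the square of its constant term.

(2) On an even unimodular plane $q$ represents every unit, and the corresponding reflections generate $\Gamma_p$. Let $p$ be odd. The case $u(L)=0$ follows from (1). If $L^{(0)}=\Z_pz$, we project $c$ to $C(L^{(0)})/p$ and find that $(-1,q(z))$ generates $\Sigma(L)$.

(3) By (2) we may assume $b_1\ge1$. A binary sublattice of determinant $-4n$ has even Clifford algebra $\Z_2[\sqrt n]$. It contributes to $\Sigma(L)$ all $(1,s^2-nt^2)$ with $s^2-nt^2$ a unit. If $b_2\le2$, there is such a sublattice with $8\nmid n$, and one of $1-n$, $-n$, $4-n$ is a non-square unit. In the other two cases $L$ contains $U(2)$ or $A_2(2)$. Then $n=1$ or $-3$, and $-n$, $4-n$ generate the units modulo squares.
\end{proof}

For an even $\Z$-lattice $L$ we define
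\[
\mathcal C(L)=O(L_\Q)^+\backslash O(L_\A)/\textstyle\prod_pO(L_p)_0,\qquad h(L)=\#\mathcal C(L).
\]
Let $\mathcal O_\delta$ be the quadratic order of discriminant $\delta>0$, where squares are allowed, and let $E=\mathcal O_\delta\otimes\Q$. Its narrow class group is $E_\A^\times/E_+^\times\widehat{\mathcal O}_\delta^\times$, where $E_+^\times$ is the group of elements of positive norm. We denote its order by $h^+(\delta)$. Write $\delta=f^2\delta_0$ with $\delta_0$ equal to $1$ or fundamental, and let $\chi$ be the Kronecker character of $\delta_0$. For $p^j\|f$ put $\psi_p(f)=p^j(1-\chi(p)/p)$ if $j>0$, and $\psi_p(f)=1$ if $j=0$. This is the index of the local unit group of $\mathcal O_\delta$ in that of $\mathcal O_{\delta_0}$. Hence
\begin{equation}\label{order}
h^+(\delta)\le h^+(\delta_0)\prod_p\psi_p(f),\qquad h^+(f^2)=\varphi(f).
\end{equation}
By \cite{Le}, the real quadratic field of discriminant $\delta_0$ has class number at most $\sqrt{\delta_0}/2$. Checking $\delta_0=5,8,12,13$ directly, we get
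\begin{equation}\label{le}
h^+(\delta_0)\le\min\{\sqrt{\delta_0},\ \delta_0/4\}\qquad(\delta_0>1).
\end{equation}

\begin{prop}\label{classno}
Let $L$ be positive-definite of rank $1$ or indefinite, and put $m=m(L)$.

$(1)$ In rank $1$, $h(L)=2^{\omega(m)}$.

$(2)$ In rank $2$, put $\delta=-\det L$. If $m>1$, then $h(L)=2^{\omega(m)-1}h^+(\delta)$. If $m=1$, then $h(L)=(h^+(\delta)+r)/2$. Here $r$ is the number of $2$-torsion narrow classes if some lattice in the genus of $L$ has a $(-2)$-vector, and $r=0$ otherwise.

$(3)$ In rank at least $3$, $\theta$ identifies $\mathcal C(L)$ with the quotient of the group $\prod_p\Gamma_p/\Sigma(L_p)$ by the diagonal element $(-1,-1)$. In particular
\[
2^{\omega'(m)}\le h(L)\le e^+(L_2)\prod_{p>2}e(L_p),
\]
and $h(L)\ge2^{\omega(m)}$ if $m>4$.
\end{prop}

\begin{proof}
The group $O(L_p)_0$ has an element of determinant $-1$ exactly when $p\nmid m$. This gives (1).

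(2) We have $SO(L_\Q)=E^\times/\Q^\times$. By Lemma \ref{clifford}, $SO(L_p)_0$ is the image of $(\mathcal O_\delta\otimes\Z_p)^\times$. Hence $SO(L_\Q)^+\backslash O(L_\A)/\prod O(L_p)_0$ consists of $2^{\omega(m)}$ copies of the narrow class group, distinguished by the determinants at the primes dividing $m$. The set $\mathcal C(L)$ is its quotient by the reflection in a negative vector. This involution is free if $m>1$. If $m=1$, it has the form $z\mapsto z_0z^{-1}$. It fixes the class of $g$ if and only if $O(gL)_0^+$ contains a reflection, that is, $gL$ has a $(-2)$-vector.

(3) We use the surjectivity of the local and global spinor norms and strong approximation (\cite[91:6, 101:8, 104:4]{OM}). They identify $\mathcal C(L)$ with the restricted product of the groups $\{\pm1\}\times\Q_p^\times/(\Q_p^\times)^2$, taken modulo $\prod\Sigma(L_p)$ and the rational pairs $(s,a)$ with $sa>0$. These pairs and $\prod\Gamma_p$ generate the restricted product, and their intersection is generated by $(-1,-1)$. The upper bound follows, since this element can be used to make the determinant at $2$ equal to $1$. The lower bounds follow from $h(L)\ge\frac12\prod e(L_p)$ and Lemma \ref{spinor}. For the last one, note that $m>4$ is divisible by $8$ or by an odd prime.
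\end{proof}

\subsection{Twisted $K3$ surfaces}

Choose a B-field lift $B$ of $\alpha$. Let $N=\widetilde{NS}(S,B)$ and $T\simeq T(S,\alpha)$ be the algebraic and transcendental parts of the twisted Mukai lattice $\widetilde H$ of \cite{HS1}. The lattice $N$ is isotropic of signature $(2,\rho)$. Put $D=D_N$, with $p$-part $D_p$. Since $D\simeq D_T$ up to the sign of $q$, this group has order $\Delta$ and is generated by $22-\rho$ elements. If $\alpha=0$, then $N=U\oplus NS(S)$ and $D$ is generated by $\ell$ elements.

For an even lattice $L$, let $Y(L)$ be the set of primitive isotropic vectors of $L^\vee$. Let $Y^d(L)$ consist of those whose class in $D_L$ has order $d$. Multiplication by $d$ identifies $Y^d(L)$ with the set of primitive isotropic vectors of $L$ of divisibility $d$. Set
\[
X^d(L)=O(L)_0^+\backslash Y^d(L),\qquad X^d=X^d(N),\qquad X=\textstyle\bigsqcup_dX^d.
\]
Restrict the orientation-preserving Hodge isometries of $\widetilde H$ to $T$. The kernel of this restriction is $O(N)_0^+$, so its image $G$ acts on $X$. The group $G$ contains $-1$. It is cyclic with $\varphi(|G|)\le{\rm rk}\,T$ (see \cite{HLOY}), so $|G|\le66$. If $N$ contains $U$, then $G$ is the full group of Hodge isometries of $T$, by \cite[Theorem 1.14.2]{Ni} and because $-{\rm id}_U$ reverses the orientation.

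\begin{prop}[\cite{Ma2}, \cite{Re}]\label{cusps}
There is a bijection $\FM^d(S,\alpha)\simeq G\backslash X^d$.
\end{prop}

Indeed, Ma \cite[\S3]{Ma2}, using \cite{HS2}, identifies $G\backslash X^d$ with the set of partners whose Mukai lattices admit an orientation-preserving Hodge isometry to $\widetilde H$. By \cite[Theorem A]{Re} every partner has this property.

\begin{prop}[{\cite[Theorem 1.12.4]{Ni}, \cite[\S2.2]{Re}}]\label{exist}
Every even lattice of signature $(1,\rho-1)$ with $\rho\le11$ occurs as $NS(S)$. Every even lattice of signature $(2,20-\rho)$ with $\rho\ge11$ occurs as $T(S)$. Every isotropic even lattice of signature $(2,\rho)$ with $1\le\rho\le10$ occurs as $N$.
\end{prop}

The period can be taken very general here. Then $G=\{\pm1\}$ if $\rho\le19$.

\section{Lattice-theoretic reductions}

\subsection{Local orbits}

Let $L$ be $N$ or $N_p$, and let $y\in Y^d(L)$ have class $x\in D_L$. Put
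\[
M_y=(y^\perp\cap L)/\langle dy\rangle.
\]
The vector $y$ has divisibility $1$ in the even overlattice $\langle L,y\rangle$, so this overlattice is isometric to $U\oplus M_y$. Hence $D_{M_y}\simeq x^\perp/\langle x\rangle$ has order $|D_L|/d^2$. A complement to $\langle dy\rangle$ in $y^\perp\cap L$ gives an embedding $M_y\subset L$. In particular $m(L)|m(M_y)$.

\begin{lemma}\label{local}
Let $y\in Y(N_p)$ have class $x$, and put $M=M_y$.

$(1)$ The exponents $a_i$ of $N_p$ and $b_i$ of $M$ satisfy $b_i\le a_{i+2}$. We have $u(N_p)-2\le u(M)\le u(N_p)$, and $u(M)=u(N_p)$ if $x\notin pD_p$.

$(2)$ An element of $O(N_p)_0$ sending $y$ to $\pm y$ induces an element of $O(M)_0$. The stabilizer of $y$ maps onto $O(M)_0$.

$(3)$ The $O(N_p)_0$-orbit of $y$ is determined by $x$.
\end{lemma}

\begin{proof}
(1) The inequalities hold because $D_M$ is a subquotient of $D_p$ and $M\subset N_p$. Write $N_p=N^{(0)}\oplus N'$. If $x\notin pD_p$, there is $z'\in N'$ with $(y,z')=1$. Then $z\mapsto z-(y,z)z'$ maps $N^{(0)}$ into $y^\perp$ and preserves the bilinear form modulo $p$.

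(2) Every element of $M^\vee$ is represented by a vector of $y^\perp\cap N_p^\vee$, which gives the first claim. For the second, embed $M$ in $y^\perp\cap N_p$ and extend an element of $O(M)_0$ by the identity of $M^\perp$.

(3) Let $y'\in Y(N_p)$ also have class $x$. Choose $t\in T_p^\vee$ with $y+t,\,y'+t\in\widetilde H_p$. The submodules $T_p+\Z_p(y+t)$ and $T_p+\Z_p(y'+t)$ are primitive, because $\widetilde H_p/T_p\simeq N_p^\vee$. The map which fixes $T_p$ and sends $y+t$ to $y'+t$ is an isometry between them. By Witt's theorem over $\Z_p$, an isometry between primitive submodules of an even unimodular lattice extends to the whole lattice. This includes $p=2$ and degenerate submodules (see \cite{Fi}). The extension restricts to an element of $O(N_p)_0$ sending $y$ to $y'$.
\end{proof}

\begin{lemma}\label{sign}
If $-1$ fixes the class of $y$ in $X^d$, then $d\le2$ and $O(M_y)_0\ne O(M_y)_0^+$.
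\end{lemma}

\begin{proof}
Let $g\in O(N)_0^+$ send $y$ to $-y$. Then $x=-x$. Up to a unipotent factor, $g$ is the sum of $-{\rm id}$ on a hyperbolic plane and the induced element of $O(M_y)_0$. The former reverses the orientation, and hence so does the latter.
\end{proof}

Let $J_p$ be the image of $Y(N_p)$ in $D_p$. Put $J=\prod_pJ_p\subset D$, and let $J^d$ be its subset of elements of order $d$. All elements of $J$ are isotropic. If $\alpha=0$, then conversely every isotropic element of $D$ comes from $Y(N)$: for a representative $z\in NS(S)^\vee$, take $y=(1,z,q(z))$.

\subsection{Averaging over the genus}

Put $V=N_\Q$ and fix $y_0\in Y(N)$. For $x\in J$, Witt's theorem over $\Q_p$ gives $g_x\in O(V_\A)$ such that $g_x^{-1}y_0$ lies in $\prod Y(N_p)$ and has class $x$. Let $M_x$ be the lattice $M_{y_0}$ formed in $g_xN$. It has signature $(1,\rho-1)$. By Lemma \ref{local} its completion at $p$ depends only on $x_p$.

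\begin{theorem}\label{formula}
For every $d$ we have
\[
\#X^d=\frac1{h(N)}\sum_{x\in J^d}h(M_x),\qquad\frac{\#X^d}{66}\le\#\FM^d(S,\alpha)\le\#X^d.
\]
Unless $d$ is $1$ or a prime dividing $|G|$, we have $\#\FM^d(S,\alpha)=\#X^d/|G|$.
\end{theorem}

\begin{proof}
Put $K=\prod O(N_p)_0$. We count in two ways the set
\[
Z=O(V)^+\backslash\{(gK,y)\mid g\in O(V_\A),\ y\in Y^d(gN)\}.
\]
The fiber of $Z\to\mathcal C(N)$ over $[g]$ is $X^d(gN)$.

The group $O(V)^+$ is transitive on non-zero isotropic vectors. Write $V=U_\Q\oplus W$ with $y_0\in U_\Q$. The stabilizer of $y_0$ is $H=R\rtimes O(W)$, where $R$ is a vector group. By Lemma \ref{local} (3),
\[
Z=\bigsqcup_{x\in J^d}H(\Q)^+\backslash H(\A)g_xK/K.
\]
As $R(\Q)$ is dense in $R(\A)$, we may replace $H(\Q)^+$ by $R(\A)O(W)^+$. Lemma \ref{local} (2) then identifies the $x$-th term with $\mathcal C(M_x)$.

It remains to show that $\#X^d(gN)$ is constant on the group $\mathcal C(N)$. For $a\in\widehat\Z^\times$, let $t_a$ act by $a$ and $a^{-1}$ on the two isotropic lines of $U_\A$, and trivially on $W_\A$. It normalizes $R(\A)O(W)^+$ and multiplies $y_0$ by a unit. So left multiplication by $t_a$ permutes $Z$, and it covers the translation by $\theta(t_a)=(1,a)$ on $\mathcal C(N)$. Hence $\#X^d(gN)$ is invariant under the image of $SO(V_\A)$. It is also invariant under the image of $\prod O(N_p)$, which does not change the lattice $gN$. Every $O(N_p)$ contains a reflection, so these two images generate $\mathcal C(N)$. This proves the formula.

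The inequalities follow from Proposition \ref{cusps}. An element $g\in G$ of prime order $p$ fixes no non-zero vector of $T$. Thus $1+g+\dots+g^{p-1}=0$ on $T$ and on $D$. If $g$ has a fixed point in $X^d$, then $d|p$. This gives the last assertion.
\end{proof}

\subsection{The number of isotropic elements}

For a subgroup $A\subset D_p$ and $t\in\Z_p$ put $g_A(t)=|A|^{-1}\sum_{x\in A}e^{2\pi itq(x)}$. The proportion of isotropic elements in $A$ is $\int_{\Z_p}g_A(t)\,dt$. Let $A_t$ be the radical of the form $t(\ ,\ )$ on $A$. Expanding the square gives
\begin{equation}\label{gauss}
|g_A(t)|^2=|A|^{-1}\sum_{z\in A_t}e^{2\pi itq(z)}\le[A:A_t]^{-1}.
\end{equation}
The sum vanishes unless $tq$ is trivial on $A_t$. For $A=D_p$ we have $[A:A_t]=|tD_p|$.

\begin{lemma}\label{divisors}
Let $n_1|n_2|\cdots|n_{\rho+2}$ be the elementary divisors of $N\subset N^\vee$. For any $r\ne s$,
\[
\#J^d\le\tau(d)\sqrt{n_rn_s}\prod_{i\ne r,s}\gcd(n_i,d).
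\]
If $J^d$ is non-empty, then $n_1n_2\,|\,d^2\,|\,n_{\rho+1}n_{\rho+2}$.
\end{lemma}

\begin{proof}
Let $p^k\|d$ and $p^{a_i}\|n_i$, and let $A$ be the $p^k$-torsion of $D_p$. Put $c_i=2\min(a_i,k)-a_i\le k$. If $t$ has valuation $j$, a Jordan splitting shows that
\[
[A:A_t]=\prod_ip^{\max(0,c_i-j)}\ge p^{c_r+c_s-2j}.
\]
So the proportion of isotropic elements in $A$ is at most
\[
p^{-k}+\sum_{j<k}p^{-j}p^{j-(c_r+c_s)/2}\le(k+1)p^{-(c_r+c_s)/2}.
\]
Multiply by $|A|=\prod p^{\min(a_i,k)}$ and take the product over $p$. This is the first claim.

If $J^d$ is non-empty, there is $y\in Y^d(N)$ by Theorem \ref{formula}. Choose $z\in N$ with $(y,z)=1$ and $z'\in N^\vee$ with $(dy,z')=1$. The pairs $(dy,z)$ and $(y,z')$ have Gram determinants $-d^2$ and $-d^{-2}$. The $2\times2$ minors of the Gram matrices of $N$ and $N^\vee$ generate $n_1n_2\Z$ and $(n_{\rho+1}n_{\rho+2})^{-1}\Z$ respectively. The second claim follows.
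\end{proof}

\section{The growth estimates}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{classno}, (\ref{order}) and (\ref{le}), for $x\in J^d$ we have
\begin{equation}\label{hbound}
h(M_x)\ll\Delta^\eps\quad(\rho\ne2),\qquad h(M_x)\ll\Delta^{1/2+\eps}/d\quad(\rho=2).
\end{equation}
Lemma \ref{divisors}, applied to the first two and to the last two indices, gives
\[
\#J^d\le\tau(d)\min\{d^{\rho+1},\Delta/d\}.
\]
If $\alpha=0$ or $\rho\ge11$, then $D$ is generated by $\ell$ elements, so $\#J^d\le d^\ell$. When moreover $\ell\ge2$, take for $r,s$ the first two of the last $\ell$ indices. Then $n_rn_s\le\Delta^{2/\ell}$, and $\#J^d\le\tau(d)d^{\ell-2}\Delta^{1/\ell}$. The upper bounds now follow from Theorem \ref{formula}.

We turn to the examples. Put $d=3^k$. In all of them $\Delta\asymp3^n$ has no prime factor other than $2$ and $3$, so that $h(N)\ll1$. For $\rho=2$ it is a square, so that $h(M_x)\ge\varphi(\sqrt\Delta/d)/2\gg\sqrt\Delta/d$. By Theorem \ref{formula} it therefore suffices to show that the above bounds for $\#J^d$, without the factor $\tau(d)$, are attained up to a constant. The surfaces exist by Proposition \ref{exist}.

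{\it The untwisted case.} For $\rho=1$ take $NS(S)=\langle2\cdot3^n\rangle$. Then $\#J^d=\varphi(d)$. For $\rho\ge2$ put
\[
(a,b)=\begin{cases}
(k,\ \lfloor(n-2k)/(\ell-2)\rfloor)&n<\ell k,\\
(\lfloor n/\ell\rfloor,\ \lfloor n/\ell\rfloor)&n\ge\ell k.
\end{cases}
\]
If $\rho\le11$, take $NS(S)=U(3^a)\oplus\langle-2\cdot3^b\rangle^{\ell-2}$. If $\rho\ge12$, take
\[
T(S)=\langle2\cdot3^a\rangle\oplus\langle4\cdot3^a\rangle\oplus\langle-2\cdot3^b\rangle^{\ell-2},
\]
and note that $\langle2\rangle\oplus\langle4\rangle\simeq U$ over $\Z_3$. In both cases the $d$-torsion of $D$ has coordinates $s,t\in\Z/d$ and $z\in(\Z/3^{\min(b,k)})^{\ell-2}$ in which $q=3^{a-2k}(st+Q(z))$, with $Q$ integral. Choose $z$ and a unit $s$ freely, and solve for $t$. This gives
\[
\#J^d\ge\varphi(d)\,d\;3^{(\ell-2)\min(b,k)}\min\{1,3^{a-2k}\}.
\]
The right hand side is $\asymp\Delta/d$ if $n<\ell k$, and $\asymp\min\{d^\ell,d^{\ell-2}\Delta^{1/\ell}\}$ otherwise.

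{\it The twisted case.} Only $\rho\le10$ remains. Put $b=\lfloor(n-2k)/\rho\rfloor$ and
\[
N=U(d)\oplus L,\qquad L=\langle2\cdot3^b\rangle\oplus\langle-2\cdot3^b\rangle^{\rho-1}.
\]
For $s\in\Z_3^\times$ and $z\in L_3^\vee\cap d^{-1}L_3$, the number $t=-dq(z)/s$ lies in $\Z_3$, and $(s/d,t/d,z)\in Y^d(N_3)$. Also $0\in J_p$ for $p\ne3$. Hence
\[
\#J^d\ge\varphi(d)\min\{d,3^b\}^\rho\asymp\min\{d^{\rho+1},\Delta/d\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{total}]
There are $O(\Delta^\eps)$ possible values of $d$. So the table is obtained by maximizing $B_\rho$ and $B_\rho^{\rm tw}$ over $1\le d\le\sqrt\Delta$. For $B_\rho$ the maximum is at $d=\Delta^{1/2},\Delta^{1/4},\Delta^{1/\ell}$ when $\rho=1$, $\rho=2$, $\rho\ge3$ respectively. For $B_\rho^{\rm tw}$ with $\rho\le10$ it is at $d=\Delta^{1/(\rho+2)}$.

Let $\alpha=0$ and $5\le\rho\le17$, so that $\ell\ge5$. By Theorem \ref{formula} and Proposition \ref{classno},
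\[
\#\FM(S)\le\prod_{p|\Delta}\sum_{x\in J_p}e(M_x).
\]
We have $e(M_x)\le8$. By Lemmas \ref{spinor} and \ref{local}, $e(M_x)=1$ unless $x\in pD_p$ and $[D_p:pD_p]\ge p^4$. Put $I_p=\int_{\Z_p}|tD_p|^{-1/2}dt$. By (\ref{gauss}), the proportion of isotropic elements is at most $I_p$ in $D_p$, and at most $\int_{\Z_p}|p^2tD_p|^{-1/2}dt\le p^2I_p$ in $pD_p$. So the factor at $p$ is at most $(1+7p^{-2})|D_p|I_p$.

Write $|D_p|=p^{\ell\sigma}$. From $|p^jD_p|\ge p^{\ell(\sigma-j)}$ we get
\[
p^\sigma I_p\le p^{\sigma-\lceil\sigma\rceil}+\sum_{0\le j<\sigma}p^{-(\ell/2-1)(\sigma-j)}.
\]
This is $1+O(p^{-3/2})$ if $\sigma\in\Z$, and $O(p^{-1/\ell})$ otherwise. The product of these quantities over $p$ is therefore bounded, and $\#\FM(S)\ll\Delta^{1-1/\ell}$. Finally, the untwisted exponent in the table is less than $10/11$ for $\rho\ne11$. For $\rho=11$ the lower bound is Theorem \ref{main1} with $n=11k$.
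\end{proof}

\section{The sharp bound for twisted $K3$ surfaces}

Most of this section is devoted to the following statement.

\begin{prop}\label{half}
If $2D\ne0$, then $\#\FM(S,\alpha)\le\Delta/2$.
\end{prop}

Put $w(x)=1$ if $2x=0$, and $w(x)=1/2$ otherwise. By Lemma \ref{sign} and Theorem \ref{formula},
\[
\#\FM(S,\alpha)\le\sum_{x\in J}w(x)\,h(M_x)/h(N).
\]
Suppose that $h(M_x)/h(N)\le\prod_{p|\Delta}i_p(x_p)$ for positive functions $i_p$ on $J_p$. Since $w(x)\le w(x_p)$ for every $p$, Proposition \ref{half} follows once
\begin{equation}\label{goal}
\sum_{J_p}i_p\le|D_p|\ \text{ for all }p|\Delta,\qquad
\sum_{J_p}w\,i_p\le\tfrac12|D_p|\ \text{ for some }p|\Delta.
\end{equation}
At a given prime the second inequality implies the first.

When $p$ is fixed we write $u=u(N_p)$, so that $[D_p:pD_p]=p^{\rho+2-u}$. Let $\iota$ be the proportion of isotropic elements in $D_p$. For $x\in J_p$ put $\lambda(x)=2$ if $p$ divides $m(M_x)$ but not $m(N)$, and $\lambda(x)=1$ otherwise. By Proposition \ref{classno},
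\begin{equation}\label{lambda}
2^{\omega'(m(M_x))}/h(N)\le\prod_{p>2}\lambda(x_p).
\end{equation}

\subsection{Picard number different from $2$}

Let $p|\Delta$ be odd. Then (\ref{gauss}) gives $\iota\le p^{-1}+(1-p^{-1})|D_p|^{-1/2}$, and $\iota=1/p$ if $|D_p|=p$. Thus
\begin{equation}\label{odd}
\iota\le5/9,\qquad\text{and}\quad\iota\le11/27\ \text{ if }|D_p|\ge p^4.
\end{equation}

Let $p=2$ and put $2^{r_j}=|2^jD_2|$. Let $\iota'|D_2|$ be the number of isotropic elements killed by $2$. Then (\ref{gauss}) gives
\begin{equation}\label{two}
\iota\le\tfrac12\,2^{-r_0/2}+\tfrac14\,2^{-r_1/2}+\tfrac18\,2^{-r_2/2}+\tfrac18,\qquad\iota'\le2^{-r_1}.
\end{equation}
We say that $({\rm O}_j)$ holds if $N_2$ has an orthogonal summand of rank $1$ and exponent $j$. Then $D_2$ has an element $z$ of order $2^j$ with $2^jq(z)=1/2$. In this case the term with $r_j$ can be omitted from the bound for $\iota$. Moreover $x$ and $x+z$ are never both isotropic. So $\iota\le1/2$, and for $j=1$ the bound for $\iota'$ can be halved.

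\begin{proof}[Proof of Proposition \ref{half} for $\rho=1$]
For $x\in J^d$ we have $M_x=\langle2m\rangle$ with $2m=\Delta/d^2$, and $h(M_x)=2^{\omega(m)}$. If $m$ is even, $-1$ acts freely on $X^d$ by Lemma \ref{sign}. Hence in all cases $\#\FM^d(S,\alpha)\le2^{\omega'(m)}\#J^d/h(N)$. By (\ref{lambda}),
\[
\#\FM(S,\alpha)\le\#J_2\prod_{p>2}\sum_{J_p}\lambda.
\]
As $N$ has odd rank, some $({\rm O}_j)$ holds and $\#J_2\le|D_2|/2$. For odd $p|\Delta$, Lemma \ref{local} (1) shows that $\lambda=1$ outside $pD_p$. So $\sum\lambda\le(\frac59+\frac13)|D_p|<|D_p|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half} for $\rho\ge3$]
By Proposition \ref{classno} we can take $i_2=e^+(M_x)$. For odd $p$ we can take $i_p=e(M_x)/2$ if $u=0$, and $i_p=e(M_x)$ otherwise. If $2D_2=0$, then $i_2=1$ by Lemma \ref{spinor}. So it suffices to prove the second inequality of (\ref{goal}) for every $p$ with $2D_p\ne0$. We use Lemmas \ref{spinor} and \ref{local} (1) throughout.

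{\it Odd primes.} If $u\le1$, then $0\notin J_p$ and $[D_p:pD_p]\ge p^4$. We have $i_p=2$ outside $pD_p$ and $i_p\le4$ on $pD_p$. By (\ref{odd}),
\[
2\sum w\,i_p\le\bigl(\tfrac{22}{27}+\tfrac2{81}\bigr)|D_p|<|D_p|.
\]
If $u\ge2$, then $i_p=1$ outside $pD_p$. Put $l=\rho+2-u\ge1$. Since $u(M_x)\ge3-l$, we have $i_p\le c$ with $c=1,2,4$ for $l=1$, $l=2$, $l\ge3$ respectively. Hence
\[
2\sum w\,i_p\le\bigl(\tfrac59+(2c-1)3^{-l}\bigr)|D_p|<|D_p|.
\]

{\it The prime $2$.} Put $c=\max i_2\in\{1,2,4\}$ and $\sigma=\iota+\iota'$. Then $\sum w\,i_2\le\frac12c\sigma|D_2|$.

If $r_1=1$, then $D_2$ is the orthogonal sum of $\Z/4$ and a group killed by $2$. The form $q$ takes values in $\frac14\Z$ on the latter. On $\Z/4$ its values are $0$, $\frac12$ and two odd multiples of $\frac18$. So $\iota\le1/4$ and $\sigma\le1/2$. If $r_1\ge2$, then $r_0\ge3$ and (\ref{two}) gives $\sigma<1$. This settles the case $c=1$.

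Let $c>1$. Then $u\le2$. Let $a_1\le a_2\le\cdots$ be the exponents of $N_2$; there are at least five. We make two observations.
\begin{itemize}
\item If $c=4$, some $M_x$ has $b_2\ge3$, so $a_4\ge3$. If moreover $u=0$ and $r_1\le5$, the exponents are $(1,1,1,3,3)$, $(1,1,1,3,4)$ or $(1,1,2,3,3)$.
\item If $u=0$ and $r_1=2$, then $a_3=1$, so every $M_x$ has $b_1\le1$. Since $c>1$, some $m(M_x)$ is odd. Hence $m(N)$ is odd and $({\rm O}_1)$ holds.
\end{itemize}
For $r_1\ge2$ we now read off the following bounds from (\ref{two}).
\[
\begin{array}{cc|l|c|c|c}
u&c&\text{case}&(r_0,r_1,r_2)\ge&\text{using}&\sigma\le\\ \hline
2&2&&(5,2,0)&&0.72\\
2&4&&(7,4,2)&&0.36\\
0&2&r_1=2&(7,2,0)&({\rm O}_1)&0.42\\
0&2&r_1\ge3&(8,3,0)&&0.495\\
0&4&r_1\ge6&(11,6,2)&&0.246\\
0&4&(1,1,1,3,3),\ (1,1,1,3,4)&(9,4,2)&({\rm O}_1)&0.241\\
0&4&(1,1,2,3,3)&(10,5,2)&({\rm O}_2)&0.217
\end{array}
\]
For $u=0$ we get $c\sigma\le1$ in every case, including $r_1=1$, as required. For $u=2$ we have $i_2=1$ outside $2D_2$. This subgroup has index at least $8$, and the mean of $w$ on it is $(1+2^{-r_2})/2$. Thus
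\[
|D_2|^{-1}\sum w\,i_2\le\frac\sigma2+\frac{(c-1)(1+2^{-r_2})}{16}.
\]
This is at most $0.36+\frac18$ for $c=2$, and at most $0.18+\frac{15}{64}$ for $c=4$. Both are less than $\frac12$.
\end{proof}

\subsection{Picard number $2$}

Write $\Delta=F^2\Delta_0$ with $\Delta_0$ equal to $1$ or fundamental. For $x\in J^d$ the number $-\det M_x=\Delta/d^2$ is a discriminant, so $d|F$. For $x\in J_p$ of order $d$ put $\psi(x)=\psi_p(F/d)$. Proposition \ref{classno}, (\ref{order}) and (\ref{lambda}) give
\begin{equation}\label{ranktwo}
h(M_x)/h(N)\le h^+(\Delta_0)\,\psi(x_2)\prod_{p>2}\lambda(x_p)\psi(x_p).
\end{equation}

\begin{lemma}\label{key}
Fix $p$. Let $f$ be the $p$-part of $F$, and put $\chi=\chi(p)$.

$(1)$ If $p$ is odd or $\chi=1$, then $\sum_{J_p}\lambda\psi\le f^2$.

$(2)$ If $p=2$, then $\sum_{J_2}\psi\le2f^2$.

$(3)$ Let $\chi=1$. If $p$ is odd and $u=3$, or if $p=2$ and $2D_2\ne0$, then $\sum_{J_p}w\psi\le f^2/2$.
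\end{lemma}

\begin{proof}
The case $u=4$ is trivial. Write $N_p=N^{(0)}\oplus N'$.

{\it Step 1: $u=3$.} Here $p$ is odd, $\lambda=1$, and $D_p$ is cyclic with $f$ isotropic elements. If $f=1$, then $\chi=0$ and the sum in (1) is $1$. If $f\ge3$, then $\sum\psi\le\frac43f+\frac49f(f-1)\le f^2$. For $\chi=1$ we also get $\sum w\psi\le f+\frac16f(f-1)\le f^2/2$.

{\it Step 2: $p=2$ and $u=2$.} If $f=1$, then $\chi=0$ and $J_2=\{0\}$, so let $f\ge2$. The group $D_2$ has at most $\frac34d^2$ elements of order $d>1$. Let $s$ be the sum of $\psi$ over the elements of $J_2$ of order less than $f$. Let $s'$ be the number of those of order $f$. Then
\[
s\le(1-\chi/2)\bigl(\tfrac34f^2-\tfrac12f\bigr),\qquad s'\le\tfrac34f^2,
\]
which gives (2).

Let $\chi=1$, so that $|D_2|=f^2$. If $x\in J_2$ has order $f$, then $M_x$ is unimodular and $\lambda(x)=1$. The group $x^\perp=\langle x\rangle$ does not contain all the $2$-torsion, so $x\notin2D_2$. If $N'$ is $U(f)$ or $A_2(f)$, there are at most $f$ isotropic elements outside $2D_2$. Otherwise $N'$ is diagonal, with largest exponent $a$ say. Then $2^aq$ is a non-zero linear form on $D_2/2D_2$, so these elements lie in a single coset of $2D_2$. In either case $s'\le f^2/4+f/2$, and $2s+s'\le f^2$. This gives (1). It also gives (3), where $f\ge4$.

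{\it Step 3: an integral over the isotropic cone.} There remain the cases of odd $p$ with $u\le2$, and of $p=2$ with $u=0$. Normalize the Haar measure on $V_p=N\otimes\Q_p$ by $\vol(N_p)=1$. Let $\nu$ be the measure on the cone of non-zero isotropic vectors given by
\[
\nu(\Omega)=\lim_{j\to\infty}p^j\,\vol\{z\in\Omega\mid q(z)\in p^j\Z_p\}
\]
for compact open $\Omega\subset V_p\setminus\{0\}$. It satisfies $\nu(p\Omega)=p^{-2}\nu(\Omega)$. Let $\mu(x)$ be the measure of the set of vectors of $Y(N_p)$ with class $x$. If $y$ is one of them, Hensel's lemma gives
\[
\mu(x)=p\cdot\vol\{z\in N_p\mid y+z\notin pN_p^\vee,\ (y,z)+q(z)\in p\Z_p\}.
\]
We claim that for $x\in J_p$ of order $d$,
\begin{equation}\label{mu}
\lambda(x)\psi(x)\le\kappa\,\mu(x)\frac fd,\qquad
\kappa=\begin{cases}(p-\chi)/p&u\le1,\\(p-\chi)/(p-1)&u=2.\end{cases}
\end{equation}
Note that $\psi(x)=(1-\chi/p)f/d$ unless $M_x$ is unimodular, in which case $u=2$, $d=f$ and $\psi(x)=1$.

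For $p=2$, the function $(y,z)+q(z)$ is linear modulo $2$, so $\mu(x)$ is $1$ or $2$. If $\lambda(x)=2$, then $q$ is a non-zero linear form modulo $2$ which vanishes on the kernel of $(y,\cdot)$. So these two forms agree and $\mu(x)=2$.

For odd $p$ and $x\notin pD_p$, we have $\lambda(x)=1$. Also $\mu(x)=1$, because modulo $p$ the function is affine and non-constant along $N'$. For odd $p$ and $x\in pD_p$, the component $y^0\in N^{(0)}/p$ of $y$ is non-zero. Then $p^{u-1}\mu(x)$ is the number of non-zero $z\in N^{(0)}/p$ with $q(z)=q(y^0)$, and $u(M_x)$ is the rank of the form on $(y^0)^\perp$. If $u=1$, we get $\mu(x)=2$. If $u=2$ and $q(y^0)\ne0$, we get $\lambda(x)=1$ and $\mu(x)\ge1-1/p$. If $u=2$ and $q(y^0)=0$, we get $\mu(x)=2(1-1/p)$. In none of these three cases is $M_x$ unimodular. This proves (\ref{mu}).

Take a Jordan splitting $N_p=\bigoplus N^{(a)}(p^a)$. For $z\in V_p\setminus\{0\}$, let $v_a$ be the valuation of its $a$-th component with respect to $N^{(a)}$, and put
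\[
r(z)=\min_a(a+2v_a).
\]
Put $\xi(z)=1$ if the minimum is attained only once, and $\xi(z)=1/p$ otherwise. If $y\in Y(N_p)$ has order $d=p^k$, then $v_a\ge-a$ and $v_a\ge-k$. So $a+2v_a\ge-k$, and equality forces $a=k$. Hence $1/d\le\xi(y)p^{r(y)}$.

The measure $\xi p^r\,d\nu$ is invariant under multiplication by $p$. Both $Y(N_p)$ and $\{r=0\text{ or }1\}$ are fundamental domains for this action on the cone. Therefore
\[
\sum_{x\in J_p}\frac{\mu(x)}{{\rm ord}(x)}\le\int_{r=0}\xi\,d\nu+p\int_{r=1}\xi\,d\nu.
\]
For $i=0,1$, let $\Lambda_i$ be the sum of the $N^{(a)}$ with $a\equiv i\bmod2$, and let $\rho_i$ be its rank. The lattice $\{r\ge0\}$ is isometric to $\Lambda_0\oplus\Lambda_1(p)$ and has volume $|D_p|^{1/2}p^{-\rho_1/2}$. Its sublattice $\{r\ge1\}$ has index $p^{\rho_0}$ and is isometric to $\Lambda_1(p)\oplus\Lambda_0(p^2)$. Together with (\ref{mu}) this yields
\begin{equation}\label{C}
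\sum_{J_p}\lambda\psi\le\kappa f|D_p|^{1/2}C,\qquad C=p^{-\rho_1/2}\beta_0+p^{-\rho_0/2}\beta_1.
\end{equation}
Here $\beta_i$ is the limit of $p^j$ times the proportion, weighted by $\xi$, of the vectors $(z,z')\in\Lambda_i\oplus\Lambda_{1-i}(p)$ with $z$ primitive and $q(z,z')\in p^j\Z_p$.

{\it Step 4: odd $p$.} By Hensel's lemma $\beta_i=p^{1-\rho_i}(p-1)P_i$, where $P_i$ counts the isotropic lines of $\Lambda_i/p$ with weights. The weight is $1$ for a line contained in a single $N^{(a)}/p$, and $1/p$ otherwise. Put $P=P_0+P_1$. Then (\ref{C}) reads
\[
f^{-2}\sum\lambda\psi\le\kappa(p-1)P/p^{n},
\]
with $n$ and $P$ as in the following table.
\[
\begin{array}{c|r|c|c|c}
\{\rho_0,\rho_1\}&\chi&n&P\le&\text{if }u=2,\ P\le\\ \hline
\{4,0\}&1&3&(p+1)^2&p+6\\
\{4,0\}&-1&3&p^2+1&p+2\\
\{3,1\}&0&2&p+1&3\\
\{2,2\}&1&2&4&4\\
\{2,2\}&-1&2&2&2
\end{array}
\]
The fourth column counts all isotropic lines. If $u=2$, every $N^{(a)}$ has rank at most $2$. So in the first three rows at most $4,2,2$ lines respectively have weight $1$, which gives the last column. In each case $\kappa(p-1)P\le p^n$ for $p\ge3$. This proves (1).

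{\it Step 5: $p=2$ and $u=0$.} If $\Lambda_i$ is odd, the limit defining $\beta_i$ is reached at $j=2$. In diagonal coordinates the condition is
\[
\sum\epsilon_kz_k^2+2(z',z')\equiv0\bmod8,\qquad\epsilon_k\in\Z_2^\times.
\]
The number of odd $z_k$ must be even and positive. Adding $2$ to an even $z_k$ changes the left hand side by $4$ modulo $8$. So a parity pattern with an even coordinate contributes at most half of its vectors. We obtain $\beta_i\le0,1,\frac34,1$ for $\rho_i=1,2,3,4$ respectively.

If $\Lambda_i$ is even, the limit is reached at $j=1$. For $\rho_i=2$ we get $\beta_i\le1$ if $\Lambda_{1-i}$ is even, and $\beta_i\le\frac34$ if it is odd. For $\rho_i=4$, the form $q$ has $5$ or $9$ non-trivial zeros on $\Lambda_i/2$, each contributing $\xi/8$. If $N_2$ has two Jordan components, at most $4$ of the zeros have $\xi=1$. So $\beta_i\le1$ unless $N_2\simeq U(2^a)^2$, where $\beta_i=9/8$.

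Apart from this exception, then, $C\le1$, and $C\le2^{-1/2}$ if the $\rho_i$ are odd. If $\chi=0$, we have $|D_2|=4f^2$ or $8f^2$ according as the $\rho_i$ are even or odd. Thus (\ref{C}) bounds $\sum\lambda\psi$ by $\frac12f^2$, $\frac32f^2$, $2f^2$ for $\chi=1,-1,0$ respectively. In the exceptional case $\chi=1$ and the bound is $\frac9{16}f^2$. There every element of $J_2$ has order $2^a$, so $w=1/2$ if $2D_2\ne0$. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half} for $\rho=2$]
If $\Delta_0>1$, then (\ref{ranktwo}), Lemma \ref{key} and (\ref{le}) give
\begin{equation}\label{nonsplit}
\#X\le2h^+(\Delta_0)F^2\le\Delta/2.
\end{equation}
Let $\Delta_0=1$. Take $i_2=\psi$, and $i_p=\lambda\psi$ for odd $p$. Lemma \ref{key} (1) gives the first inequality of (\ref{goal}), so $\#X\le\Delta$. Lemma \ref{key} (3) gives the second at some prime, unless there is an odd $p$ with $u(N_p)\le2$.

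If there is such a $p$, it suffices to show that $-1$ acts freely on $X$. Suppose that it fixes the class of $y$. By Lemma \ref{sign}, $x_p=0$ and there is an orientation-reversing $g\in O(M_y)_0$. The $p$-part of $D_{M_y}$ is then $D_p$, which is not cyclic. So $p|m(M_y)$, and $\det g=1$ by Lemma \ref{spinor}. Since $M_y$ is an isotropic binary lattice, $SO(M_y)=\{\pm1\}$ and $g=-1$. But $-1$ acts non-trivially on $D_p$, a contradiction.
\end{proof}

\subsection{The extremal cases}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) By Proposition \ref{half} we may assume $2D=0$. Then every $M_x$ is $2$-elementary, and $h(M_x)=1$ by Lemma \ref{spinor} and Proposition \ref{classno}. Let $I$ be the set of isotropic elements of $D$. We have
\[
\#\FM(S,\alpha)\le\#X\le\#J\le\#I.
\]
If the linear form $2q$ on $D$ is non-zero, then $\#I\le\Delta/2$. Otherwise $q$ is a non-degenerate quadratic form over ${\mathbb F}_2$. Then $\#I=(\Delta\pm\sqrt\Delta)/2$, with the plus sign exactly when $D\simeq D_{U(2)^k}$. This proves the inequality.

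Equality forces $0\in J$, which gives an untwisted partner by Theorem \ref{formula}. Conversely, if there is an untwisted partner, the $G$-equivariant map $X\to I$ is surjective, hence bijective. So $\FM(S,\alpha)\simeq G\backslash I$, as in Ma's count for $2$-elementary lattices \cite{Ma1}. When $D\simeq D_{U(2)^k}$, the set $I$ generates $D$. The criterion for equality follows.

(2) Suppose that $\Delta$ is large and $\#\FM(S,\alpha)>\Delta/4$. By Corollary \ref{total}, $\rho=2$. Lemma \ref{divisors} gives
\[
\#J^d\le\tau(d)\min\bigl\{d^2\sqrt{n_1n_2},\ \Delta/\sqrt{n_3n_4}\bigr\}\le\tau(d)\,d\sqrt\Delta\,(n_1/n_4)^{1/4}.
\]
With (\ref{hbound}) and $n_4\ge\Delta^{1/4}$ we get $\#X\ll\Delta^{15/16+\eps}n_1^{1/4}$. Hence $n_1>8$ once $\Delta$ is large enough. As $n_1|d$ whenever $X^d$ is non-empty, $-1$ acts freely on $X$. So it suffices to show $\#X\le\Delta/2$.

For $\Delta_0>1$ this is (\ref{nonsplit}). Let $\Delta_0=1$. We have $m(N)\ge n_1/2>4$, so Proposition \ref{classno} gives
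\[
h(N)\ge2^{\omega(m(N))},\qquad h(M_x)=2^{\omega(m(M_x))-1}\varphi(F/d).
\]
Thus $\#X\le\frac12\prod_p\sum_{J_p}\lambda\psi\le\Delta/2$ by Lemma \ref{key} (1).

Finally, take a very general $(S,\alpha)$ with $N=U(p)^2$ for an odd prime $p$. Then $\Delta=p^4$, $h(N)=2$ and $G=\{\pm1\}$. The set $J$ consists of the $(p+1)(p^2-1)$ non-zero isotropic elements of $D$. Each $M_x$ has determinant $-p^2$ and $m(M_x)=p$, so $h(M_x)=p-1$. Theorem \ref{formula} gives
\[
\#\FM(S,\alpha)=(p^2-1)^2/4,
\]
which is asymptotic to $\Delta/4$.
\end{proof}

Equality in Theorem \ref{main2} (1) is attained by the very general $K3$ surfaces with N\'eron-Severi lattices
\[
U\oplus E_8,\quad U(2)\oplus E_8,\quad U\oplus D_4^2,\quad U(2)\oplus D_4^2,\quad U\oplus E_8(2),\quad U(2)\oplus E_8(2).
\]
They have $1$, $3$, $10$, $36$, $136$ and $528$ twisted FM partners respectively.

\end{document}
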